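\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{metatheorem*}{Metatheorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\d{\,{\rm d}}
\def\dk{\,{\rm d}^*k}
\def\n{{\mathbf n}}
\def\A{{\mathcal A}}
\def\tA{\tilde{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[Exponential moments and tails of the Amperean area]{Exact range of exponential moments and tails of the renormalised Amperean area of Brownian motion}
\author{Claude}
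\date{Autonomous unpublished manuscript}
\keywords{Brownian motion, winding numbers, large deviations, magnetic Laplacian}
\subjclass[2020]{60J65, 60F10, 81T13}

\begin{document}
\begin{abstract}
We show that the renormalised Amperean area of a planar Brownian motion of unit duration has a finite exponential moment of order $\beta\in\R$ if and only if $\beta<\pi$. This contains the Nelson-type bound left open by Sauzedde. We also determine the logarithmic asymptotics of both tails, with explicit constants. The right tail is exponential and is governed by Dido's problem. The left tail is doubly exponential and is governed by the logarithmic Sobolev inequality.
\end{abstract}
\maketitle

\section{Introduction}
Take a planar Brownian motion $W$, close it by the chord joining its endpoints, and let $\n_W(z)$ be the winding number of the resulting loop around $z$. If $W'$ is a second, independent, Brownian motion, the \emph{Amperean areas} are the formal integrals
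\[
\A_W=\int_{\R^2}\n_W(z)^2\d z\qquad\text{and}\qquad \B_{W,W'}=\int_{\R^2}\n_W(z)\n_{W'}(z)\d z .
\]
The first one is infinite, and its logarithmic rate of divergence was found by Werner \cite{Werner} for the Brownian loop. Sauzedde \cite{S} constructed $\B_{W,W'}$ and the recentred variable $\tA_W$ by mollifying the winding functions. For unit durations, he proved that $\E[e^{\beta\B_{W,W'}}]$ is finite when $|\beta|$ is below a constant close to $0.35$, and that $\E[e^{\beta\tA_W}]$ is finite for $\beta$ in some neighbourhood of $0$. In Symanzik's representation of the abelian Yang--Mills--Higgs (aYMH) field, Brownian paths of arbitrary duration carry the weight $e^{-\alpha^2\tA_W}$, so that every negative $\beta$ is needed. The lack of such a Nelson-type bound is identified in \cite{S} as the essential obstruction to that approach.

We determine the whole range of $\beta$, and both tails.
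\begin{metatheorem*}
Let $W,W'$ have duration $1$. Then $\E[e^{\beta\tA_W}]<\infty$ if and only if $\beta<\pi$. As $t\to\infty$,
\[
\log\P(\tA_W>t)\sim-\pi t,\qquad \log\P(\tA_W<-t)\sim-\kappa e^{2\pi t},
\]
where, $\gamma$ being Euler's constant,
\begin{equation}\label{eq:kappa}
\kappa\coloneqq\frac1{\sqrt2}\exp\Big(\frac32-\frac\gamma2-\frac{\pi^2}8\Big)\simeq0.69 .
\end{equation}
The moment $\E[e^{\beta\B_{W,W'}}]$ is bounded over the starting points when $|\beta|<2\pi$, and is not when $|\beta|>2\pi$.
\end{metatheorem*}

The model for such a statement is the renormalised self-intersection local time. Le Gall \cite{LeGall} showed that it has a finite critical exponent. Bass and Chen \cite{BassChen} expressed this exponent through a Gagliardo--Nirenberg constant, and proved that the left tail is doubly exponential, with a constant given by subadditivity. That theory uses the positivity of the interaction between two pieces of path, which $\B_{W,W'}$ does not have. The aYMH field with a confining potential has been constructed by other methods, recently in \cite{BCCKM}, where earlier references can be found, and the magnetic Laplacian with white noise field is constructed in \cite{MorinMouzard}. We are not aware of an earlier improvement of the ranges obtained in \cite{S}.

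The two tails have different origins. To make $\tA_W$ large, the path follows a large half circle. Schilder's theorem does not suffice to see this, because a tiny circle traversed many times also has a large Amperean area, at a comparable cost. We use instead an isoperimetric inequality which tolerates an error in $\dot H^{-1}$. It is a version with a chord, and with the sharp constant, of an inequality of Bourgain and Brezis \cite{BB} (see \cite{DLR} for the whole plane), and its proof is built on H\'elein's calibration \cite{Helein}. We apply it to the forward--backward decomposition of the path, in the manner of F\"ollmer \cite{Follmer} and of Lyons and Zheng \cite{LZ}.

The left tail is a Lifshitz tail for a random magnetic Laplacian. One of the two bounds follows Pastur's trial function argument \cite{Pastur}. For the other, we show that a rapidly oscillating vector potential $A$ acts like the scalar potential $|A|^2$, outside a set for which there are few choices. This leads to the logarithmic Sobolev inequality, as for the almost bounded potentials of van der Hofstad, K\"onig and M\"orters \cite{HKM}. For both tails, we first remove the high frequencies, using the Fourier representation that Flandoli and Gubinelli \cite{FG} developed for vortex filaments.

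Two limitations should be stated.
\begin{itemize}
\item For $\B_{W,W'}$, we find the optimal constant which is uniform in the durations and starting points. We do not decide the boundary case $|\beta|=2\pi$.
\item We prove the Nelson-type bound for any finite family of Brownian motions and bridges, but we do not treat the loop soup, and we do not construct the aYMH field. Our asymptotics in fact reveal a further obstruction in the absence of a Higgs potential (Remark~\ref{rem:aYMH}).
\end{itemize}

Section~\ref{sec:main} states the results and Section~\ref{sec:not} fixes the notations. Section~\ref{sec:iso} is deterministic and contains the isoperimetric inequality. The high frequencies are estimated in Section~\ref{sec:UV}. Positive and negative moments are studied in Sections~\ref{sec:pos} and~\ref{sec:neg}. In Section~\ref{sec:average} we compute the counterterm and obtain $\kappa$. The appendices deal with Gaussian determinants and with families of paths.

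\section{Regularisation and main results}\label{sec:main}
We keep the regularisation of \cite{S}. Let $\varphi\geq0$ be smooth, radial, supported in the ball of radius $K_\varphi$, and of integral $1$. With $\varphi^\epsilon=\epsilon^{-2}\varphi(\cdot/\epsilon)$ and $\theta(z)=(-z^2,z^1)/(2\pi|z|^2)$, set
\[
\n^\epsilon_W(z)\coloneqq\oint_W(\varphi^\epsilon*\theta)(\cdot-z),\qquad\text{where}\quad \oint_WV\coloneqq\int_0^TV(W_t)\circ{\rm d}W_t+\int_{[W_T,W_0]}V .
\]
Here $W,W'$ are independent, with durations $T,T'$ and starting points $a,a'$. Let
\[
\A_W^\epsilon\coloneqq\int(\n_W^\epsilon)^2,\qquad\tA^\epsilon_W\coloneqq\A^\epsilon_W-\E[\A_W^\epsilon],\qquad\B^\epsilon_{W,W'}\coloneqq\int\n_W^\epsilon\n_{W'}^\epsilon .
\]
By \cite[Theorem 3.1]{S}, the last two variables converge in $L^2$ as $\epsilon\to0$. The limits are $\tA_W$ and $\B_{W,W'}$, and we regard them as the case $\epsilon=0$. The law of $\tA_W/T$ depends neither on $T$ nor on $a$. By \cite[Theorem 3.3]{S},
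\begin{equation}\label{eq:counter}
\E[\A_W^\epsilon]=\frac T{2\pi}\log\epsilon^{-1}+\frac{T\log T}{4\pi}+C_\varphi T+o(1).
\end{equation}

\begin{theorem}\label{th:range}
For $\beta\in\R$, $\E[\exp(\beta\tA_W/T)]$ is finite if and only if $\beta<\pi$. In that case $\exp(\beta\tA^\epsilon_W/T)$ converges in $L^1$ to $\exp(\beta\tA_W/T)$. Moreover,
\[
\lim_{t\to\infty}t^{-1}\log\P(\tA_W>tT)=-\pi .
\]
\end{theorem}

\begin{theorem}\label{th:left}
With $\kappa$ given by \eqref{eq:kappa}, as $\beta\to+\infty$,
\begin{equation}\label{eq:laplace}
\log\E[\exp(-\beta\tA_W/T)]=\frac\beta{2\pi}\Big(\log\frac\beta{2\pi\kappa}-1\Big)+o(\beta).
\end{equation}
Moreover, $\lim_{t\to\infty}e^{-2\pi t}\log\P(\tA_W<-tT)=-\kappa$.
\end{theorem}

\begin{theorem}\label{th:B}
For $|\beta|<2\pi$, the expectation of $\exp(\beta\B^\epsilon_{W,W'}/\sqrt{TT'})$ is bounded uniformly in $\epsilon\geq0$, $a,a',T,T'$, and this variable converges in $L^1$ as $\epsilon\to0$. For $|\beta|>2\pi$ and $T=T'$,
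\[
\sup_{a,a'}\E[\exp(\beta\B_{W,W'}/T)]=\infty .
\]
If $T=T'$ and $a=a'$, then $\lim_{t\to\infty}t^{-1}\log\P(\B_{W,W'}>tT)=-2\pi$.
\end{theorem}

The quenched moments in \cite[Section 2]{S} involve several bridges, together with deterministic piecewise smooth loops. In the next statement, $f$ stands for the winding function of the latter.

\begin{theorem}\label{th:family}
Let $W^1,\dots,W^r$ be independent Brownian motions or Brownian bridges, with durations $T_1,\dots,T_r$, and let $f\in L^2(\R^2,\R)$. As $\epsilon\to0$,
\[
X^\epsilon\coloneqq\int\Big(\varphi^\epsilon*f+\sum_i\n^\epsilon_{W^i}\Big)^2-\frac{\sum_iT_i}{2\pi}\log\epsilon^{-1}
\]
converges in probability, and $e^{-\beta X^\epsilon}$ converges in $L^1$ for every $\beta>0$.
\end{theorem}

\begin{remark}\label{rem:aYMH}
A mass counterterm is linear in $T$. The variable which enters Symanzik's representation is therefore $\A^{\rm ren}_W=\lim(\A_W^\epsilon-\frac T{2\pi}\log\epsilon^{-1})$. By \eqref{eq:counter} and \eqref{eq:laplace}, for $\alpha\neq0$ and $T\to\infty$,
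\[
\log\E[e^{-\alpha^2\A_W^{\rm ren}}]=\frac{\alpha^2}{4\pi}T\log T+O(T).
\]
Hence $\int_0^\infty e^{-mT}\E[e^{-\alpha^2\A^{\rm ren}_W}]\d T=\infty$ for every mass $m$. This integral is the expression given in \cite[Section 2]{S} for the quenched string observable without Higgs potential, taken in the whole plane and integrated over one endpoint.
\end{remark}

\section{Notations}\label{sec:not}
We write $\|\cdot\|_p$ for Lebesgue norms on the plane, $\|\cdot\|_{(p)}$ for the norm of $L^p(\P)$, and $B_r$ for the ball of radius $r$ centred at $0$. Constants $c,C$ may depend on $\varphi$ and change from line to line. Unless otherwise stated, $W$ starts from $0$, and we often omit the subscripts $W,W'$. We set $\star V=(-V^2,V^1)$, $\curl V=\partial_1V^2-\partial_2V^1$ and $G=\frac1{2\pi}\log|\cdot|$, so that $\theta=\star\nabla G$.

The Fourier transform is $\hat f(k)=\int e^{ik\cdot x}f(x)\d x$, and ${\rm d}^*k=(2\pi)^{-2}{\rm d}k$. For a finite $\R^2$-valued measure $\nu$, $|\nu|$ is the total mass of its variation, $\langle\nu,V\rangle=\int V\cdot{\rm d}\nu$, and
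\[
\|\nu\|_{-1}^2\coloneqq\int|\hat\nu(k)|^2|k|^{-2}\dk .
\]
The \emph{current} of an oriented arc is its unit tangent times its length measure. If $\mathsf c$ is the current of a segment with vector $x$ and length $\ell$, then $|\hat{\mathsf c}(k)|\leq\ell\min(1,2/|k\cdot x|)$. The average of $|\hat{\mathsf c}|^2$ on the circle $|k|=r$ is thus at most $C\min(\ell^2,\ell/r)$, whence
\begin{equation}\label{eq:chord}
\int_{m\leq|k|\leq N}\frac{|\hat{\mathsf c}(k)|^2}{|k|^2}\dk\leq C\min\Big(\frac\ell m,\ \ell^2\log\frac Nm\Big),\qquad\|\varphi^s*\mathsf c-\mathsf c\|_{-1}^2\leq Cs\ell .
\end{equation}

The function $\n^\epsilon_W$ has a smooth version which vanishes for $|z|>\|W\|_\infty+K_\varphi\epsilon$, and for each $\mathcal C^2$ vector field $V$, almost surely \cite[Corollary 6.4]{S},
\begin{equation}\label{eq:green}
\int\n_W^\epsilon\curl V=\oint_W\varphi^\epsilon*V .
\end{equation}
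Let $e_k=\star k/|k|$. The field $e^{ik\cdot x}e_k$ has curl $i|k|e^{ik\cdot x}$. It is divergence-free, so its It\^o and Stratonovich integrals agree. By \eqref{eq:green}, the Fourier transform of $\n^\epsilon_W$ is $\hat\varphi(\epsilon k)\hat\n_W(k)$, where, $\mathsf c$ being the current of the chord $[W_T,W_0]$,
\[
\hat\n_W(k)\coloneqq\frac{M_T(k)+e_k\cdot\hat{\mathsf c}(k)}{i|k|},\qquad M_t(k)\coloneqq\int_0^te^{ik\cdot W_s}e_k\cdot{\rm d}W_s .
\]
We use the Burkholder--Davis--Gundy (BDG) inequality with its constant $C\sqrt p$, for $p\geq2$ \cite{Davis}. It gives
\begin{equation}\label{eq:onemode}
\|M_T(k)\|_{(p)}\leq C\sqrt{pT},\qquad\|\hat\n_W(k)\|_{(p)}\leq CpT .
\end{equation}
For the second bound, replace $e^{ik\cdot x}e_k$ by $(e^{ik\cdot x}-1)e_k$, which has the same integral along a loop and has norm at most $|k||x|$.

A \emph{multiplier} is a bounded, even, measurable function $\chi:\R^2\to\R$. When it decays rapidly, we set
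\[
\A[\chi]\coloneqq\int\chi|\hat\n_W|^2\dk,\qquad\tA[\chi]\coloneqq\A[\chi]-\E\A[\chi],\qquad\B[\chi]\coloneqq\int\chi\,\hat\n_W\overline{\hat\n_{W'}}\dk .
\]
With $\chi_\epsilon(k)\coloneqq\hat\varphi(\epsilon k)^2\in[0,1]$, we have $\A^\epsilon=\A[\chi_\epsilon]$ and $\B^\epsilon=\B[\chi_\epsilon]$. Note that $|1-\hat\varphi(k)|\leq C\min(1,|k|^2)$.

\section{An isoperimetric inequality with a rough remainder}\label{sec:iso}
The Banchoff--Pohl inequality \cite{BP} bounds the Amperean area of a loop of length $L$ by $L^2/4\pi$. For an arc closed by a chord whose length is not counted, the half circle shows that one cannot do better than $L^2/2\pi$. We prove that this bound holds and is stable in $\dot H^{-1}$.

\begin{proposition}\label{prop:iso}
For each $\delta>0$ there is $C_\delta$ with the following property. Let $n\in\mathcal C_c^\infty(B_\rho)$ and assume $-\star\nabla n=\mu+\mathsf c+\xi$, where $\mathsf c$ is the current of a segment in $B_\rho$, and $\mu,\xi$ are finite non-atomic $\R^2$-valued measures on $B_\rho$. Then
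\[
\|n\|_2\leq\frac{|\mu|}{\sqrt{2\pi}}+\delta\rho+C_\delta\|\xi\|_{-1}.
\]
\end{proposition}
\begin{proof}
All the terms scale as lengths, so we take $\rho=1$. We may assume $\|\xi\|_{-1}<\infty$, which forces $\hat\xi(0)=0$. For a continuous $V\in H^1(B_2)$, subtracting its mean, multiplying by a cut-off, and using the Plancherel and Poincar\'e inequalities, we get
\begin{equation}\label{eq:dual}
|\langle\xi,V\rangle|\leq C\|\xi\|_{-1}\|\nabla V\|_{L^2(B_2)} .
\end{equation}
Let $J=-\star\nabla n$, so that $\langle J,V\rangle=\int n\curl V$, and let $2r$ be the length of the segment.

\emph{Step 1: H\'elein's kernel.} Set
\[
\mathsf K(x)\coloneqq\frac1{4\pi}\Big(2\frac{x\otimes x}{|x|^2}-I\Big),\qquad[\nu,\nu']\coloneqq\langle\nu,\mathsf K*\nu'\rangle .
\]
The matrix $4\pi\mathsf K(x)$ is the reflection in the line $\R x$. Thus, for non-atomic measures, $\mathsf K*\nu$ is continuous and bounded by $|\nu|/4\pi$, and the bracket is symmetric. Differentiating $F=\frac1{8\pi}|x|^2\log|x|$, the fundamental solution of $\Delta^2$, gives $\mathsf K=2\nabla^2F-(G+\frac1{2\pi})I$. This has two consequences. First,
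\[
\curl(\mathsf K*\nu)=n_\nu,\qquad n_\nu(z)\coloneqq\langle\nu,\theta(\cdot-z)\rangle .
\]
Hence $[J,\nu]=\int n\,n_\nu$, and $[J,J]=\|n\|_2^2$ because $n_J=n$. Secondly, the Fourier transform of $\partial_j\mathsf K$ is $-ik_j|k|^{-2}(2e_k\otimes e_k-I)$, so that $\|\nabla\mathsf K*\nu\|_2=\|\nu\|_{-1}$. We also have $\|J\|_{-1}=\|n\|_2$. Since $|\nabla\mathsf K(x)|\leq C/|x|$, the function $\nabla\mathsf K*\mathsf c$ has at most a logarithmic singularity along a line, and $\|\nabla\mathsf K*\mathsf c\|_{L^2(B_2)}\leq C$. Expanding $[\mu,\mu]$ with $\mu=J-\mathsf c-\xi$ and using \eqref{eq:dual},
\begin{align}
\|n\|_2^2&=[\mu,\mu]+2[J,\mathsf c]-[\mathsf c,\mathsf c]+[\xi,2J-2\mathsf c-\xi]\nonumber\\
&\leq\frac{|\mu|^2}{4\pi}+2[J,\mathsf c]-[\mathsf c,\mathsf c]+C\|\xi\|_{-1}\big(\|n\|_2+1+\|\xi\|_{-1}\big).\label{eq:step1}
\end{align}

\emph{Step 2: a calibration for the chord.} Use direct orthonormal coordinates in which the segment goes from $(-r,0)$ to $(r,0)$. Let $\sigma$ be the current of the lower half circle with the same starting point and endpoint. The reflection in the direction of a chord of a circle exchanges the oriented tangents at its two ends, so $[\sigma,\sigma]=(\pi r)^2/4\pi$. As $\sigma-\mathsf c$ bounds a half disc, the identity $[J,J]=\|n\|_2^2$ gives, after mollification, $[\sigma-\mathsf c,\sigma-\mathsf c]=\pi r^2/2$. Therefore
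\begin{equation}\label{eq:csigma}
2[\mathsf c,\sigma]-[\mathsf c,\mathsf c]=-\pi r^2/4 .
\end{equation}
Define $Y=\mathsf K*\sigma$ on the closed upper half-plane, and $Y(x)=\iota Y(\iota x)$ on the open lower one, where $\iota$ is the reflection in the horizontal axis. Then $|Y|\leq r/4$ and $\langle\mathsf c,Y\rangle=[\mathsf c,\sigma]$. The component $Y^1$ is even under $\iota$. It is $\frac12$-H\"older on the plane, uniformly in $r\leq1$, because $|\mathsf K(x)-\mathsf K(x')|\leq C(|x-x'|/|x|)^{1/2}$.

The loop $\sigma-\mathsf c$ does not wind around points of the open upper half-plane, so $\curl Y=n_\sigma=n_{\mathsf c}$ there. Both $\curl Y$ and $n_{\mathsf c}$ are odd under $\iota$, and $Y^1$ has no jump across the axis. Hence $\curl Y=n_{\mathsf c}$ in the sense of distributions on $\R^2$.

For $s\in(0,1)$, let $Y_s=\varphi^s*Y$. By \eqref{eq:chord}, $\|\curl Y_s-n_{\mathsf c}\|_2\leq\|\varphi^s*\mathsf c-\mathsf c\|_{-1}\leq C\sqrt s$. Using also $|\nabla Y_s|\leq C/s$ and $|Y_s^1-Y^1|\leq C\sqrt s$,
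\[
[J,\mathsf c]\leq\langle\mu+\mathsf c+\xi,Y_s\rangle+C\sqrt s\|n\|_2\leq\frac{r|\mu|}4+[\mathsf c,\sigma]+C\sqrt s(1+\|n\|_2)+\frac Cs\|\xi\|_{-1}.
\]

\emph{Step 3: conclusion.} Insert this and \eqref{eq:csigma} in \eqref{eq:step1}. As $\frac{r|\mu|}2-\frac{\pi r^2}4\leq\frac{|\mu|^2}{4\pi}$,
\[
\|n\|_2^2\leq\frac{|\mu|^2}{2\pi}+C(\sqrt s+\|\xi\|_{-1})\|n\|_2+C(\sqrt s+s^{-5/2}\|\xi\|_{-1}^2).
\]
Thus $\|n\|_2\leq|\mu|/\sqrt{2\pi}+Cs^{1/4}+Cs^{-5/4}\|\xi\|_{-1}$, and we take $s$ small.
\end{proof}

\section{Contribution of the high frequencies}\label{sec:UV}
\begin{lemma}\label{le:shell}
Let $T=1\geq T'$, $p\geq2$, $N\geq1$ and $\sigma_N=N^{-1}\sqrt{\log2N}$. If $\chi$ is a multiplier with $|\chi|\leq\one_{N\leq|k|<2N}$, then, uniformly in the starting points,
\[
\Big\|\A[\chi]-\int\frac{\chi}{|k|^2}\dk\Big\|_{(p)}+\frac{\|\B[\chi]\|_{(p)}}{\sqrt{T'}}\leq C\big(p^{3/2}\sigma_N+p^{3/4}N^{-1/2}\big).
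\]
If $|\chi|\leq\one_{|k|<1}$, then $\|\A[\chi]\|_{(p)}+\|\B[\chi]\|_{(p)}/\sqrt{T'}\leq Cp^2$.
\end{lemma}
\begin{proof}
The real matrix $\Gamma(x)=\int\chi(k)|k|^{-2}e^{ik\cdot x}e_k\otimes e_k\dk$ satisfies $\|\Gamma\|_\infty\leq C$ and $\|\Gamma\|_2\leq C/N$. Hence, for all $y$,
\[
\E\int_0^1|\Gamma(W_s-y)|^2\d s\leq C\int_0^1\min(1,N^{-2}s^{-1})\d s\leq C\sigma_N^2 .
\]
By the Markov property, the $j$-th moment of this time integral is at most $j!(C\sigma_N^2)^j$. By BDG,
\begin{equation}\label{eq:Gamma}
\sup_{y,\ t\leq1}\Big\|\int_0^t\Gamma(W_s-y)\d W_s\Big\|_{(p)}\leq Cp\sigma_N .
\end{equation}

$\diamond$ It\^o's formula and the stochastic Fubini theorem give
\[
\int\frac{\chi}{|k|^2}(|M_1|^2-1)\dk=2\int_0^1U_t\cdot{\rm d}W_t,\qquad U_t=\int\frac\chi{|k|^2}e^{-ik\cdot W_t}M_t(k)e_k\dk .
\]
Fix $t$ and let $\check W_s=W_{t-s}-W_t$. As $M_t(k)$ is also a Stratonovich integral, $e^{-ik\cdot W_t}M_t(k)=-\int_0^te^{ik\cdot\check W_s}e_k\cdot{\rm d}\check W_s$. Thus $U_t=-\int_0^t\Gamma(\check W_s)\d\check W_s$, and $\|U_t\|_{(p)}\leq Cp\sigma_N$. By BDG and Minkowski's inequality, $\|\int_0^1U\cdot{\rm d}W\|_{(p)}\leq Cp^{3/2}\sigma_N$. The remaining terms of $\A[\chi]$ contain the chord. By Cauchy--Schwarz, \eqref{eq:chord} and \eqref{eq:onemode}, their norm is at most $Cp^{3/4}N^{-1/2}$.

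$\diamond$ We have $\B[\chi]=\oint_{W'}U$, with the divergence-free field
\[
U(y)=\int\frac\chi{|k|^2}\big(M_1(k)+e_k\cdot\hat{\mathsf c}(k)\big)e^{-ik\cdot y}e_k\dk .
\]
As $U$ is independent of $W'$, BDG gives $\|\B[\chi]\|_{(p)}\leq C\sqrt{pT'}\sup_y\|U(y)\|_{(p)}$, the chord of $W'$ included. By \eqref{eq:Gamma} and \eqref{eq:chord}, $\|U(y)\|_{(p)}\leq C(p\sigma_N+p^{1/4}N^{-1/2})$.

$\diamond$ If $|\chi|\leq\one_{|k|<1}$, then \eqref{eq:onemode} gives $\|\A[\chi]\|_{(p)}\leq Cp^2$ and $\|U(y)\|_{(p)}\leq Cp$.
\end{proof}

Summing over dyadic $N$ defines $\tA[\chi]$ and $\B[\chi]$, in every $L^p$, for every multiplier. It also gives the following bound. If $T'\leq T$, $\eta\leq\frac12$ and
\begin{equation}\label{eq:chi}
|\chi(k)|\leq K\min(1,\eta^2T|k|^2),
\end{equation}
then both $X=\tA[\chi]/T$ and $X=\B[\chi]/\sqrt{TT'}$ satisfy
\[
\|X\|_{(p)}\leq CK\big(p^2\eta^2+p^{3/2}\eta\sqrt{\log\eta^{-1}}+p^{3/4}\eta^{1/2}\big).
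\]
Taking $\chi=1-\chi_\epsilon$ shows that $\tA=\tA[1]$ and $\B=\B[1]$. Taking $p=\eta^{-3/5}$ and using Markov's inequality gives the estimate that we will use.

\begin{corollary}\label{coro:UV}
Under \eqref{eq:chi}, for $\eta$ smaller than a constant depending only on $K$,
\[
\|X\|_{(\eta^{-3/5})}\leq CK\eta^{1/20}\qquad\text{and}\qquad\P(|X|>\eta^{1/40})\leq\exp(-\eta^{-3/5}).
\]
\end{corollary}

Nelson's argument \cite{Nelson} now applies. It only needs the positivity of the whole mollified area, and not that of the interaction between its pieces.

\begin{corollary}\label{coro:Nelson}
For $T=1$, all $\epsilon\geq0$ and all $\beta\geq2$, $\E[e^{-\beta\tA^\epsilon}]\leq e^{C\beta\log\beta}$.
\end{corollary}
\begin{proof}
We have
\begin{equation}\label{eq:split}
\tA^\epsilon=\tA[\chi_\epsilon\chi_\eta]+\tA[\chi_\epsilon(1-\chi_\eta)],\qquad-\E[\A^\eta]\leq\tA[\chi_\epsilon\chi_\eta]\leq\A^\eta .
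\end{equation}
By \eqref{eq:counter}, $\E[\A^\eta]\leq t-1$ for $\eta=Ce^{-2\pi t}$ and $t$ large. Corollary~\ref{coro:UV} then gives $\P(\tA^\epsilon<-t)\leq\exp(-ce^{6\pi t/5})$, which we integrate against $\beta e^{\beta t}$.
\end{proof}

\section{Positive exponential moments}\label{sec:pos}
In this section $T=1$ unless stated otherwise, and $\P$ is the Wiener measure.

\subsection{Below the critical value}
\begin{lemma}\label{le:entropy}
Let $\delta>0$ and $\eta\leq\frac12$. For every probability measure $\Q$ with finite relative entropy $H$ with respect to $\P$,
\[
\E_\Q\|\n_W^\eta\|_2\leq(\pi^{-1/2}+\delta)\sqrt H+C_\delta\sqrt{\log\eta^{-1}} .
\]
\end{lemma}
\begin{proof}
By Girsanov's theorem \cite{Follmer}, $W_t=b_t+\int_0^tu_s\d s$, where $b$ is a $\Q$-Brownian motion in the filtration of $W$ and $\E_\Q\int_0^1|u|^2=2H$. In particular $\E_\Q\|W\|_\infty^2\leq C(1+H)$. Define vector densities $\mu_1,\xi_1$ by
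\[
\mu_1(z)=\int_0^1\varphi^\eta(z-W_t)u_t\d t+\varphi^\eta(z)b_1,\qquad\mu_1(z)+\xi_1(z)=\int_0^1\varphi^\eta(z-W_t)\d W_t .
\]
Then $\E_\Q|\mu_1|\leq\sqrt{2H}+2$ and $\hat\xi_1(k)=\hat\varphi(\eta k)\int_0^1(e^{ik\cdot W_t}-1)\d b_t$. By It\^o's isometry,
\[
\E_\Q\|\xi_1\|_{-1}^2\leq C\int\chi_\eta(k)\min(|k|^{-2},1+H)\dk\leq C\log\frac{2+H}\eta .
\]
The map $W\mapsto\check W=W_{1-\cdot}-W_1$ is an involution which preserves $\P$, so the law of $\check W$ under $\Q$ also has entropy $H$. Let $\mu_2,\xi_2$ be built in the same way from $\check W$, and then translated by $W_1$. They satisfy the same bounds, as both norms are invariant under translations.

The Stratonovich integral is the average of the forward and backward It\^o integrals:
\[
\int_0^1e^{ik\cdot W}\circ{\rm d}W=\frac12\int_0^1e^{ik\cdot W}\d W-\frac12e^{ik\cdot W_1}\int_0^1e^{ik\cdot\check W}\d\check W .
\]
By \eqref{eq:green}, this means that\footnote{The forward integral alone would leave an It\^o correction, the gradient of the occupation measure. Its squared $\dot H^{-1}$ norm is a self-intersection local time, which can be of order $H$ and would spoil the constant.}
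\[
-\star\nabla\n_W^\eta=\frac{\mu_1-\mu_2}2+\mathsf c+\Big(\frac{\xi_1-\xi_2}2+\varphi^\eta*\mathsf c-\mathsf c\Big).
\]
Apply Proposition~\ref{prop:iso} with $\rho=\|W\|_\infty+K_\varphi$, and use \eqref{eq:chord}. We obtain
\[
\E_\Q\|\n^\eta_W\|_2\leq\sqrt{H/\pi}+C\delta\sqrt{1+H}+C_\delta\Big(\sqrt{\log\tfrac{2+H}\eta}+(1+H)^{1/4}\Big).
\]
This gives the result after changing $\delta$.
\end{proof}

For $\Q=\P(\,\cdot\,|\A^\eta>t)$, we have $H=-\log\P(\A^\eta>t)$, and the left-hand side in Lemma~\ref{le:entropy} is at least $\sqrt t$. Hence $\P(\A^\eta>t)\leq\eta^{-C_\beta}e^{-\beta t}$ for every $\beta\in(0,\pi)$. Therefore
\begin{equation}\label{eq:poly}
\E[e^{\beta\A^\eta}]\leq\eta^{-C_\beta}\qquad(0<\beta<\pi,\ \eta\leq\tfrac12).
\end{equation}
Take $\eta=t^{-2}$ in \eqref{eq:split}. By Corollary~\ref{coro:UV}, for $t$ large and uniformly in $\epsilon\geq0$,
\begin{equation}\label{eq:upA}
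\P(\tA^\epsilon>t+1)\leq t^{2C_\beta}e^{-\beta t}+e^{-t^{6/5}} .
\end{equation}

Now let $T'\leq T$ be arbitrary, and let $\chi'(k)=\hat\varphi(\eta\sqrt Tk)\hat\varphi(\eta\sqrt{T'}k)$. The multiplier $\chi_\epsilon(1-\chi')$ satisfies \eqref{eq:chi}, while
\[
\frac{|\B[\chi_\epsilon\chi']|}{\sqrt{TT'}}\leq\frac12\Big(\frac{\A_W^{\eta\sqrt T}}T+\frac{\A_{W'}^{\eta\sqrt{T'}}}{T'}\Big).
\]
The two summands are independent copies of the variable $\A^\eta$ in \eqref{eq:poly}. Thus, uniformly in all the parameters,
\begin{equation}\label{eq:upB}
\P\big(|\B^\epsilon|>(t+1)\sqrt{TT'}\big)\leq t^{4C_\beta}e^{-2\beta t}+e^{-t^{6/5}} .
\end{equation}
Corollary~\ref{coro:Nelson}, \eqref{eq:upA} and \eqref{eq:upB} prove the finiteness statements and the upper bounds on the tails in Theorems~\ref{th:range} and~\ref{th:B}. As the ranges of $\beta$ are open, they also give uniform integrability, hence convergence in $L^1$.

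\subsection{Above the critical value}
Identify $\R^2$ with $\mathbb C$ and let $h_t=(e^{i\pi t}-1)/(i\pi)$. This path has unit speed. With its chord, it is the positively oriented boundary of a half disc $\mathbb D$ of area $1/2\pi$. Let $\Q_R$ be the law of $W+Rh$, which has entropy $R^2/2$, and set
\[
\eta=R^{-10/3},\qquad p=\eta^{-3/5}=R^2 .
\]
The density of $\Q_R$ has norm $\exp(R^2/(2p-2))$ in $L^{p/(p-1)}(\P)$, which is bounded as $R\to\infty$. By H\"older's inequality and Corollary~\ref{coro:UV},
\begin{equation}\label{eq:shiftUV}
\E_{\Q_R}|\tA-\tA^\eta|\to0 .
\end{equation}
The same holds for $\B-\B^\eta$, uniformly in the starting points, when $T'=1$ and $W'$ is also shifted by a path of speed $R$.

\begin{lemma}\label{le:halfdisc}
Let $f_R(z)=\n_W^\eta(Rz)$. Then $\|f_R-\one_{\mathbb D}\|_2\to0$ in $\Q_R$-probability.
\end{lemma}
\begin{proof}
A function $g\in\mathcal C_c^\infty$ is the curl of a bounded smooth field $V$ with bounded derivatives. By \eqref{eq:green},
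\[
\int f_Rg=\oint_{W/R}\varphi^{\eta/R}*V\longrightarrow\oint_hV=\int_{\mathbb D}g\qquad\text{in $\Q_R$-probability.}
\]
It follows that $(\|\one_{\mathbb D}\|_2-\|f_R\|_2)_+\to0$ in probability, hence in mean. Lemma~\ref{le:entropy} gives $\limsup\E_{\Q_R}\|f_R\|_2\leq(2\pi)^{-1/2}=\|\one_{\mathbb D}\|_2$. Therefore $\|f_R\|_2\to\|\one_{\mathbb D}\|_2$ in probability. We may then take $g=\one_{\mathbb D}$ by approximation, and expand $\|f_R-\one_{\mathbb D}\|_2^2$.
\end{proof}

By this lemma, \eqref{eq:counter} and \eqref{eq:shiftUV}, $\tA/R^2\to1/2\pi$ in $\Q_R$-probability. By the Cameron--Martin formula, an event whose $\Q_R$-probability tends to $1$ has $\P$-probability at least $e^{-R^2/2-O(R)}$. Hence $\liminf t^{-1}\log\P(\tA>t)\geq-\pi$.

If $a=a'$, shifting both paths by $Rh$ gives $\B/R^2\to1/2\pi$, at the cost $e^{-R^2-O(R)}$. If $a'=a+Rh_1$, shifting $W$ by $Rh$ and $W'$ by $R(h_{1-\cdot}-h_1)$ gives $\B/R^2\to-1/2\pi$, at the same cost. This completes the proof of Theorem~\ref{th:B}.

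\subsection{The critical value}
It remains to treat $\beta=\pi$ in Theorem~\ref{th:range}. We keep $\eta=R^{-10/3}$.

\begin{lemma}\label{le:critical}
As $R\to\infty$, $\E_{\Q_R}[\A^\eta]\geq R^2/2\pi-C(\log R)^{3/4}$.
\end{lemma}
\begin{proof}
We work under $\P$ with the path $X=W+Rh$. Let $1/\tau=\lceil R^2(\log R)^{-3/2}\rceil$, let $P$ be the closed polygon with vertices $X_{j\tau}$, and let $\omega_j=\sup_{s\leq\tau}|W_{j\tau+s}-W_{j\tau}|$. For a small absolute constant $\delta$, let $E$ be the event that $\|W\|_\infty\leq\delta R$ and $\max_j\omega_j\leq\delta R\tau$. Since $R^2\tau\sim(\log R)^{3/2}$, $\P(E^c)$ decays faster than every power of $R$.

Fix $z_0$ in the interior of $\mathbb D$. The determinant of $(h_t-z_0,\dot h_t)$ is bounded below by a positive constant, and likewise along the chord. On $E$, every edge of $P$ therefore turns anticlockwise around $Rz_0$, and $P$ winds once around this point, by homotopy. Thus $P$ is the positively oriented boundary of a star-shaped domain.

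Let $\Sigma$ be the union of the closed $(2\omega_j+\pi R\tau^2+K_\varphi\eta)$-neighbourhoods of the edges $[X_{j\tau},X_{(j+1)\tau}]$ and of the closed $K_\varphi\eta$-neighbourhood of the chord. Its area satisfies
\[
\E|\Sigma|\leq C\tau^{-1}\cdot R\tau\cdot\sqrt\tau+CR\eta\leq C(\log R)^{3/4}.
\]
A point outside $\Sigma$ stays at distance greater than $K_\varphi\eta$ from the linear homotopy between $X$ and $P$. Hence $\n_X^\eta=\n_X=\n_P$ outside $\Sigma$. Write $\mathcal L_X,\mathcal L_P$ for the algebraic areas, so that $\int\n^\eta_X=\mathcal L_X$ by \eqref{eq:green}. From $x^2\geq2x-\one_{x\neq0}$, we get
\[
\A_X^\eta\geq(2\mathcal L_X-\mathcal L_P-|\Sigma|)\one_E .
\]
The terms of $\mathcal L_X$ and $\mathcal L_P$ which are linear or quadratic in $W$ are centred. Thus $\E[\mathcal L_X]=R^2/2\pi$, and $\E[\mathcal L_P]$ is the area of a polygon inscribed in $R\mathbb D$, so it is at most $R^2/2\pi$. The three variables have second moments bounded by a power of $R$, so removing $\one_E$ changes the expectation by $o(1)$.
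\end{proof}

By \eqref{eq:counter}, \eqref{eq:shiftUV}, Lemma~\ref{le:critical} and rotation invariance, as $\zeta\to\infty$ in $\mathbb C$,
\[
\pi\E[\tA_{W+\zeta h}]\geq\frac{|\zeta|^2}2-\Big(\frac53+o(1)\Big)\log|\zeta| .
\]
Let $Z=\int_0^1e^{-i\pi t}\d W_t$, and let $\phi$ be the standard Gaussian density on $\R^2$. The shift by $\zeta h$ turns $Z$ into $Z+\zeta$. By the Cameron--Martin formula and Jensen's inequality,
\begin{align*}
\E[e^{\pi\tA_W}]&=\int_{\R^2}\E[e^{\pi\tA_W}\phi(Z-\zeta)]\d\zeta=\int_{\R^2}\E\big[e^{\pi\tA_{W+\zeta h}-\zeta\cdot Z-|\zeta|^2/2}\phi(Z)\big]\d\zeta\\
&\geq e^{\E\log\phi(Z)}\int_{\R^2}\exp\big(\pi\E[\tA_{W+\zeta h}]-|\zeta|^2/2\big)\d\zeta=\infty,
\end{align*}
since $5/3<2$. Theorem~\ref{th:range} is proved.

\section{Negative exponential moments}\label{sec:neg}
By scaling, a large $\beta$ amounts to a large duration. In this section $T\to\infty$ and $N=T^2$. An event is called \emph{negligible} if its probability is $o(e^{-CT\log T})$ for every $C$. We prove the following.

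\begin{proposition}\label{prop:free}
Let $\A^{\leq N}\coloneqq\A[\one_{|k|\leq N}]$ and $\Lambda_T\coloneqq\frac1{4\pi}\big(\log\frac{\pi^2N^2}T+3\big)$. Then
\[
\log\E[\exp(-\A^{\leq N})]=-T\Lambda_T+o(T).
\]
\end{proposition}

\subsection{A random magnetic Laplacian}
Let $0<m\leq\sqrt T/\log T$ and $w(k)=2|k|^{-2}\one_{m\leq|k|\leq N}$. Let $\psi$ be a smooth stationary centred Gaussian field, independent of $W$, with covariance $\int e^{ik\cdot(x-y)}w(k)|k|^{-2}\dk$, and let $A=\star\nabla\psi$. Given $W$, the integral of $A$ along $W$ is Gaussian, and
\begin{equation}\label{eq:HS}
\E_A\Big[\exp\Big(i\int_0^TA(W_t)\cdot{\rm d}W_t\Big)\Big]=e^{-\mathcal M},\qquad\mathcal M\coloneqq\int_{m\leq|k|\leq N}\frac{|M_T(k)|^2}{|k|^2}\dk .
\end{equation}
When $D$ is the plane or an open square, let $\mathsf H_D$ be the operator associated with the closure of the form $\frac12\|(\nabla+iA)f\|_2^2$ on $\mathcal C_c^\infty(D)$, and let $\lambda(D)\geq0$ be the bottom of its spectrum. The Feynman--Kac--It\^o formula \cite{SimonFI} reads
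\begin{equation}\label{eq:FKI}
e^{-t\mathsf H_D}f(x)=\E_x\big[e^{i\int_0^tA(W)\cdot{\rm d}W}f(W_t);\ W_{[0,t]}\subset D\big].
\end{equation}
For $v\geq0$, let
\[
\Phi(v)\coloneqq\frac1T\iint\log\big(1+Tv(x)w(k)\big)\d x\dk .
\]
Our two choices of $m$ will satisfy $m\geq T^{-3}$. Then $\int w\dk\leq C\log T$, and
\begin{equation}\label{eq:Lip}
|\Phi(v)-\Phi(v')|\leq C\log T\,\|v-v'\|_1 .
\end{equation}
The next lemma is proved in Appendix~\ref{app:det}.

\begin{lemma}\label{le:det}
For every bounded, compactly supported $v\geq0$,
\[
\log\E_A\Big[\exp\Big(-\frac T2\int v|A|^2\Big)\Big]\leq-\frac T2\Phi(v).
\]
If $v=g^2$ for a fixed real $g\in\mathcal C_c^\infty$ and $m=T^{-3}$, the two sides differ by $o(T)$.
\end{lemma}

\begin{lemma}\label{le:LSI}
Uniformly over the real $g\in H^1(\R^2)$ with $\|g\|_2=1$ and with support in a fixed bounded set,
\[
\tfrac12\|\nabla g\|_2^2+\tfrac12\Phi(g^2)\geq\Lambda_T-o(1).
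\]
For each $\delta>0$, there is a non-negative $g\in\mathcal C_c^\infty$ with $\|g\|_2=1$ for which the left-hand side is at most $\Lambda_T+\delta+o(1)$.
\end{lemma}
\begin{proof}
In polar coordinates, $\Phi(g^2)=\frac1{4\pi T}\iint_{m^2}^{N^2}\log(1+b(x)/q)\d q\d x$, with $b=2Tg^2$. Direct integration and the bound $\log(1+x)\leq\sqrt x$ give
\[
0\leq\int_0^{N^2}\log\Big(1+\frac bq\Big)\d q-b\Big(\log\frac{N^2}b+1\Big)\leq\frac{b^2}{N^2},\qquad\int_0^{m^2}\log\Big(1+\frac bq\Big)\d q\leq2m\sqrt b .
\]
As $\|g\|_1$ is bounded and $m=o(\sqrt T)$, we get
\[
\tfrac12\Phi(g^2)\geq\frac1{4\pi}\Big(\log\frac{N^2}{2T}+1-\int g^2\log g^2\Big)-o(1),
\]
with equality up to $o(1)$ if $g$ is fixed and bounded. The logarithmic Sobolev inequality in the plane \cite{Carlen} states that $\int g^2\log g^2\leq\log(\|\nabla g\|_2^2/(\pi e))$, with equality for isotropic Gaussians. Hence
\[
\frac12\|\nabla g\|_2^2-\frac1{4\pi}\int g^2\log g^2\geq\min_{y>0}\Big(\frac y2-\frac1{4\pi}\log\frac y{\pi e}\Big)=\frac{2+\log(2\pi^2)}{4\pi}.
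\]
Equality holds when $g^2$ is the Gaussian density with covariance $\pi I$. Smooth cut-offs of this $g$ give the second statement.
\end{proof}

\subsection{The lower bound}
Take $m=T^{-3}$, and $g$ as in the second part of Lemma~\ref{le:LSI}. Let $\rho$ be the diameter of its support. Since $g$ is real, Jensen's inequality for its spectral measure gives
\[
\langle g,e^{-T\mathsf H_{\R^2}}g\rangle\geq\exp\Big(-\frac T2\|\nabla g\|_2^2-\frac T2\int g^2|A|^2\Big).
\]
By \eqref{eq:HS} and \eqref{eq:FKI}, the expectation of the left-hand side is $\E[e^{-\mathcal M}\int g(x)g(x+W_T)\d x]$. The inner integral is at most $\one_{|W_T|\leq\rho}$. With Lemma~\ref{le:det}, we deduce
\[
\E[e^{-\mathcal M};|W_T|\leq\rho]\geq\exp\big(-T(\Lambda_T+\delta)-o(T)\big).
\]
By Jensen's inequality, and since $\Lambda_T=O(\log T)$, the same bound holds with $(1+T^{-1/2})\mathcal M$ in place of $\mathcal M$. On the event $|W_T|\leq\rho$, \eqref{eq:chord} gives
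\[
\A^{\leq N}\leq\A[\one_{|k|<m}]+(1+T^{-1/2})\mathcal M+C\rho^2\sqrt T\log T .
\]
For $p=T^{3/2}$, \eqref{eq:onemode} gives $\|\A[\one_{|k|<m}]\|_{(p)}\leq Cm^2p^2T^2=C/T$. The event that $\A[\one_{|k|<m}]>1$ is therefore negligible. Letting $\delta\to0$ proves the lower bound in Proposition~\ref{prop:free}.

\subsection{The upper bound}
We now take $m=\sqrt T/\log T$. The following deterministic refinement of the diamagnetic inequality retains the potential $|A|^2$ wherever $\psi$ is small.

\begin{lemma}\label{le:dia}
Let $\psi$ be smooth, $A=\star\nabla\psi$, $f\in\mathcal C_c^\infty(\R^2,\mathbb C)$ and $\delta>0$. Then
\[
\|(\nabla+iA)f\|_2^2\geq\|\nabla|f|\|_2^2+\int_{\{|\psi|<\delta\}}|A|^2|f|^2-2\delta\|\nabla f\|_2^2 .
\]
\end{lemma}
\begin{proof}
Let $\psi_\delta=\max(-\delta,\min(\psi,\delta))$ and $A_1=\star\nabla\psi_\delta$, which equals $A\one_{|\psi|<\delta}$ almost everywhere. Let $A_2=A-A_1$ and $j=\operatorname{Im}(\bar f\nabla f)$. As $A_1\cdot A_2=0$,
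\[
|(\nabla+iA)f|^2=|(\nabla+iA_2)f|^2+|A_1|^2|f|^2+2A_1\cdot j .
\]
The first term is at least $|\nabla|f||^2$, by the diamagnetic inequality. Finally, $\int A_1\cdot j=-\int\psi_\delta\curl j$, and $|\curl j|=2|\operatorname{Im}(\partial_1\bar f\,\partial_2f)|\leq|\nabla f|^2$.
\end{proof}

\begin{lemma}\label{le:box}
For a fixed square $D_0=(0,L)^2$, $\E_A[e^{-T\lambda(D_0)}]\leq\exp(-T\Lambda_T+o(T))$.
\end{lemma}
\begin{proof}
We write $\lesssim$ for inequalities up to a factor $C_L(\log T)^C$. All the error terms below are deterministic.

\emph{Step 1: good squares.} The fields $m\psi$ and $\nabla\psi$ have variance $O(\log T)$, and their gradients have variance $O(T^C)$. By Dudley's entropy bound, their suprema on $D_0$ have expectation $O(\log T)$. The Cameron--Martin space of $\psi$ consists of the real $\psi_1\in L^2$ with spectrum in $\{m\leq|k|\leq N\}$, with squared norm $\frac12\|\Delta\psi_1\|_2^2$. Borell's inequality \cite{Borell} states that a set of probability at least $\frac12$, enlarged by the Cameron--Martin ball of radius $s$, has probability at least $1-e^{-s^2/2}$. We take $s=\sqrt T\log T$. Outside a negligible event, we can thus write $\psi=\psi_0+\psi_1$ with
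\[
\sup_{D_0}(m|\psi_0|+|\nabla\psi_0|)\lesssim1,\qquad\int\mathsf e\lesssim T,\qquad\mathsf e\coloneqq|\nabla^2\psi_1|^2+m^2|\nabla\psi_1|^2+m^4\psi_1^2 .
\]
We assume this in Steps 1 to 3. Cut $D_0$ into equal squares of side $r\asymp T^{-1/3}$. Call such a square $S$ \emph{good} if $\int_S\mathsf e\leq\sqrt T$, and let $\mathcal G$ be the union of the good squares. The number of other squares is $\lesssim\sqrt T$, so $|D_0\setminus\mathcal G|\lesssim T^{-1/6}$. Since $r\geq1/m$, the embedding $H^2\subset L^\infty$ on subsquares of side $1/m$ and the Gagliardo--Nirenberg inequalities give
\[
\sup_S\psi_1^2\leq\frac C{m^2}\int_S\mathsf e,\qquad\int_S|\nabla\psi_1|^4\leq\frac C{m^2}\Big(\int_S\mathsf e\Big)^2,\qquad\|\nabla\psi_1\|_{20/9}\leq C\|\nabla\psi_1\|_2^{9/10}\|\nabla^2\psi_1\|_2^{1/10}.
\]
Consequently,
\begin{equation}\label{eq:good}
\sup_{\mathcal G}|\psi|\lesssim T^{-1/4},\qquad\|A\|_{L^4(\mathcal G)}\lesssim T^{1/8},\qquad\|A\|_{L^{20/9}(D_0)}\lesssim T^{1/20}.
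\end{equation}

\emph{Step 2: removing the phase.} Let $f\in\mathcal C_c^\infty(D_0)$ satisfy $\|f\|_2=1$ and $\|(\nabla+iA)f\|_2\leq\log T$, and let $g=|f|$. Then $\|\nabla g\|_2\leq\log T$, so $\|g\|_4+\|g\|_{20}\lesssim1$. By H\"older's inequality and \eqref{eq:good}, $\|\nabla f\|_2\leq\log T+\|Ag\|_2\lesssim T^{1/20}$. Lemma~\ref{le:dia} with $\delta=T^{-1/5}$ gives, for large $T$,
\begin{equation}\label{eq:scalar}
\|(\nabla+iA)f\|_2^2\geq\|\nabla g\|_2^2+\|Ag\|_{L^2(\mathcal G)}^2-o(1).
\end{equation}
In particular, $\|Ag\|_{L^2(\mathcal G)}\lesssim1$.

\emph{Step 3: discretisation.} On each good square, let $\bar g$ be the average of $g$, rounded down to a multiple of $1/T$. Set $\bar g=0$ elsewhere. As $0\leq\bar g\leq1/r$, the function $v=\bar g^2$ belongs to a deterministic family $\mathcal V$ with $\log\#\mathcal V\lesssim T^{2/3}$. The Poincar\'e--Sobolev inequality on each square gives
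\[
\|g-\bar g\|_{L^4(\mathcal G)}\lesssim\sqrt r\,\|\nabla g\|_2+T^{-1}\lesssim T^{-1/6}.
\]
Therefore
\[
\|A(g-\bar g)\|_{L^2(\mathcal G)}\lesssim T^{-1/24},\qquad\|g^2-v\|_1\lesssim T^{-1/6}+|D_0\setminus\mathcal G|^{1/2}\|g\|_4^2\lesssim T^{-1/12}.
\]
By the first bound, $\|Ag\|^2_{L^2(\mathcal G)}=\int v|A|^2+o(1)$. By the second one, \eqref{eq:Lip} and Lemma~\ref{le:LSI}, $\|\nabla g\|_2^2\geq2\Lambda_T-\Phi(v)-o(1)$. Thus \eqref{eq:scalar} yields
\[
\frac12\|(\nabla+iA)f\|_2^2\geq\Lambda_T-o(1)+\frac12\min_{v\in\mathcal V}\Big(\int v|A|^2-\Phi(v)\Big).
\]

\emph{Step 4: averaging.} We take the infimum over $f$. Outside a negligible event,
\[
e^{-T\lambda(D_0)}\leq e^{-\frac12T\log^2T}+e^{-T\Lambda_T+o(T)}\sum_{v\in\mathcal V}\exp\Big(\frac T2\Phi(v)-\frac T2\int v|A|^2\Big).
\]
By Lemma~\ref{le:det}, each of the $e^{o(T)}$ summands has expectation at most $1$. On the negligible event we use $\lambda(D_0)\geq0$.
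\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:free}]
Let $D=(-T^{5/4},T^{5/4})^2$ and let $E$ be the event that $W$ stays in $D$. Its complement is negligible. We discard the frequencies below $m$, and use $|x+y|^2\geq(1-\delta)|x|^2-|y|^2/\delta$ with $\delta=T^{-1/8}$. By \eqref{eq:chord}, on $E$,
\[
\A^{\leq N}\geq(1-T^{-1/8})\mathcal M-CT^{7/8}\log T .
\]
By Jensen's inequality, it is therefore enough to bound $\E[e^{-\mathcal M};E]$ by $\exp(-T\Lambda_T+o(T))$. By \eqref{eq:HS}, \eqref{eq:FKI} and the Markov property at time $1$,
\[
\E[e^{-\mathcal M};E]\leq C\,\E_A\big\|e^{-(T-1)\mathsf H_D}\one_D\big\|_2\leq C|D|^{1/2}\,\E_A[e^{-T\lambda(D)}]^{1-1/T}.
\]
Choose smooth functions $u_j$, supported in the translates $D_j$ of $D_0$ by $\frac L2\mathbb Z^2$, with $\sum u_j^2=1$ and $\sum|\nabla u_j|^2\leq C/L^2$. The localisation identity
\[
\sum_j\|(\nabla+iA)(u_jf)\|_2^2=\|(\nabla+iA)f\|_2^2+\sum_j\|f\nabla u_j\|_2^2
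\]
shows that $\lambda(D)\geq\min_j\lambda(D_j)-C/L^2$, where the minimum is over the $O(T^{5/2})$ squares which meet $D$. By stationarity and Lemma~\ref{le:box},
\[
\E_A[e^{-T\lambda(D)}]\leq\exp\big(-T\Lambda_T+CT/L^2+o(T)\big).
\]
We conclude by letting $L\to\infty$.
\end{proof}

\section{The average, and the constant $\kappa$}\label{sec:average}
To recentre Proposition~\ref{prop:free}, we need the counterterm up to $o(1)$.

\begin{lemma}\label{le:average}
For $T=1$, as $N\to\infty$,
\[
\E\A[\one_{|k|\leq N}]=\frac1{4\pi}\Big(\log\frac{N^2}2+\gamma+\frac{\pi^2}4-2\Big)+o(1).
\]
\end{lemma}
\begin{proof}
By rotation invariance, take $k=(r,0)$, and write $W=(X,Y)$. Then
\[
ir\,\hat\n_W(k)=\int_0^1\Big(e^{irX_s}-\int_0^1e^{iruX_1}\d u\Big)\d Y_s .
\]
The variance of $X_s-uX_1$ is $v_1=s(1-u)^2+(1-s)u^2$. With $v_2=(s-u)^2$, It\^o's isometry gives
\[
r^2\,\E|\hat\n_W(k)|^2=\iint_{[0,1]^2}\big(2(1-e^{-r^2v_1/2})-(1-e^{-r^2v_2/2})\big)\d s\d u .
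\]
We have $\int_0^N(1-e^{-r^2v/2})\frac{{\rm d}r}r=\frac12\big(\log\frac{N^2v}2+\gamma+\int_{N^2v/2}^\infty e^{-x}\frac{{\rm d}x}x\big)$. By dominated convergence,
\[
4\pi\,\E\A[\one_{|k|\leq N}]=\log\frac{N^2}2+\gamma+2\iint\log v_1-\iint\log v_2+o(1).
\]
Here $\iint\log v_2=-3$. For the other integral, we integrate in $s$ and set $x=1-2u$:
\begin{align*}
1+\iint\log v_1&=\int_0^1\frac{(1+x)^2\log\frac{1+x}2-(1-x)^2\log\frac{1-x}2}{2x}\d x\\
&=\frac12\int_0^1\Big(\frac1x+x\Big)\log\frac{1+x}{1-x}\d x+\int_0^1\log(1-x^2)\d x-2\log2=\frac{\pi^2}8-\frac32 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:left}]
Let $W$ have duration $1$, and let $X_\beta=\tA[\one_{|k|\leq\beta^{5/2}}]$. By scaling, $\beta X_\beta$ has the law of $\A^{\leq N}-\E[\A^{\leq N}]$ for the duration $\beta$ and $N=\beta^2$. Proposition~\ref{prop:free} and Lemma~\ref{le:average} give
\begin{align*}
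\frac1\beta\log\E[e^{-\beta X_\beta}]&=\frac1{4\pi}\Big(\log\frac{\beta^5}2+\gamma+\frac{\pi^2}4-2\Big)-\frac1{4\pi}\big(\log(\pi^2\beta^3)+3\big)+o(1)\\
&=\frac1{2\pi}\Big(\log\frac\beta{2\pi\kappa}-1\Big)+o(1).
\end{align*}
By Corollary~\ref{coro:UV}, $|\tA-X_\beta|\leq\beta^{-1/16}$ outside an event of probability at most $\exp(-\beta^{3/2})$. This event contributes $o(1)$ to $\E[e^{-\beta X_\beta}]$, because $X_\beta\geq-C\log\beta$. It contributes $o(1)$ to $\E[e^{-\beta\tA}]$, by Cauchy--Schwarz and Corollary~\ref{coro:Nelson}. Both expectations are at least $1$, so \eqref{eq:laplace} follows.

For the tail, let $s=e^{2\pi t}$ and $Y_t=-\tA-t$. By \eqref{eq:laplace}, for every $\lambda>0$,
\[
\frac1s\log\E[e^{\lambda sY_t}]\underset{t\to\infty}\longrightarrow F(\lambda)\coloneqq\frac\lambda{2\pi}\Big(\log\frac\lambda{2\pi\kappa}-1\Big).
\]
Markov's inequality with $\lambda=2\pi\kappa$ gives $\limsup s^{-1}\log\P(Y_t>0)\leq-\kappa$. Let now $\lambda>2\pi\kappa$. Under the probability measure with density proportional to $e^{\lambda sY_t}$, Markov's inequality and the differentiability of $F$ show that $Y_t$ tends in probability to $F'(\lambda)>0$. Undoing the change of measure,
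\[
\liminf s^{-1}\log\P(Y_t>0)\geq F(\lambda)-\lambda F'(\lambda)=-\lambda/2\pi .
\]
We let $\lambda$ decrease to $2\pi\kappa$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{le:det}}\label{app:det}
The covariance of $A$ is the Fourier multiplier $\mathcal K$ with symbol $w(k)e_k\otimes e_k$, which we let act on $L^2(\R^2,\mathbb C^2)$. The operator $\mathcal Q=T\sqrt v\,\mathcal K\sqrt v$ is non-negative and trace class, and the expectation in the lemma is $\det(1+\mathcal Q)^{-1/2}$.

\emph{Lower bound on the determinant.} Replace the plane by a torus of large side $\ell$ containing the support of $v$, keeping the same symbol. As $\ell\to\infty$, the kernel of $\mathcal K$ is a Riemann sum which converges locally uniformly. The Fredholm determinant therefore converges, and so does the Riemann sum for $\Phi(v)$. It suffices to argue on the torus.

Let $\mathcal H$ be the finite-dimensional range of $\mathcal K$, let $\Pi$ be the projection onto it, and let $\omega$ be the inverse of $\mathcal K$ on $\mathcal H$. By Frullani's formula,
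\[
\log\det(1+\mathcal Q)=\log\frac{\det(\omega+T\Pi v\Pi)}{\det\omega}=\int_0^\infty\tr_{\mathcal H}\big(e^{-t\omega}-e^{-t(\omega+T\Pi v\Pi)}\big)\frac{{\rm d}t}t .
\]
Extend $\omega$ to an operator $\omega_j$ equal to $j(1-\Delta)$ on $\mathcal H^\perp$. We apply the min-max principle, and then the Golden--Thompson inequality $\tr e^{-X-Y}\leq\tr(e^{-X}e^{-Y})$ \cite[Chapter 8]{SimonTI}:
\[
\tr_{\mathcal H}e^{-t(\omega+T\Pi v\Pi)}\leq\tr e^{-t(\omega_j+Tv)}\leq\tr(e^{-t\omega_j}e^{-tTv})\underset{j\to\infty}\longrightarrow\sum_{k:\,w(k)>0}e^{-t/w(k)}\,\ell^{-2}\!\int e^{-tTv(x)}\d x .
\]
Integrating in $t$ gives $\log\det(1+\mathcal Q)\geq\ell^{-2}\sum_k\int\log(1+Tv(x)w(k))\d x$, as required.

\emph{Upper bound on the determinant.} We use the coherent state method of Berezin and Lieb. Fix a real $u\in\mathcal C_c^\infty$ with $\|u\|_2=1$, and let $u_x(y)=T^{1/8}u(T^{1/8}(y-x))$. The unit vectors $e^{-ik\cdot y}u_x(y)\,e$, with $e\in\{e_k,k/|k|\}$, resolve the identity for the measure ${\rm d}x\dk$. By Jensen's inequality,
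\[
\log\det(1+\mathcal Q)\leq\sum_e\iint\log(1+q_e)\d x\dk,\qquad q_e(x,k)=T\!\int w(k')(e\cdot e_{k'})^2|\widehat{gu_x}(k'-k)|^2\,{\rm d}^*k' .
\]
Only $x$ in a fixed bounded set contributes. The function $\tilde v(x)=\|gu_x\|_2^2$ is bounded, and $\|\tilde v-v\|_1\leq CT^{-1/8}$.

We repeatedly use $\log(1+a+b)\leq\log(1+a)+b$. The integral of $|\widehat{gu_x}|^2$ outside $B_{T^{1/4}}$ decays faster than every power of $T$. At a total cost $o(1)$, we may therefore restrict $q_e$ to $|k'-k|\leq T^{1/4}$. Since $q_e\leq CT^7$, the region $|k|\leq T^{1/3}$ contributes $O(T^{2/3}\log T)$. The region $N<|k|\leq N+T^{1/4}$ contributes $o(1)$. For $T^{1/3}<|k|\leq N$, we have $|k'-k|\leq T^{-1/12}|k|$, so
\[
q_{e_k}\leq(1+CT^{-1/12})\,Tw(k)\tilde v(x),\qquad q_{k/|k|}\leq CT^{-1/6}\,Tw(k)\tilde v(x).
\]
Hence $\log\det(1+\mathcal Q)\leq T\Phi(\tilde v)+O(T^{11/12}\log T)$, which is $T\Phi(v)+o(T)$ by \eqref{eq:Lip}. \qed

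\section{Proof of Theorem~\ref{th:family}}
Constants may now depend on $f$, on the durations and on the endpoints. Set
\[
Y[\chi]\coloneqq\int\chi\Big(\Big|\hat f+\sum_i\hat\n_{W^i}\Big|^2-|\hat f|^2-\frac{\sum_iT_i}{|k|^2}\one_{|k|\geq1}\Big)\dk .
\]
We claim that $\|Y[\chi]\|_{(p)}\leq Cp^{3/2}N^{-1/2}$ when $|\chi|\leq\one_{N\leq|k|<2N}$ and $N\geq1$.

Cut each path into three pieces of equal duration. Then $\hat\n_{W^i}$ is the sum of the contributions of the three pieces and of a quadrilateral. For a bridge, deleting one piece leaves a law with a bounded density with respect to that of free Brownian motions run from the endpoints, this density being a ratio of heat kernels. Hence, up to a common translation and to time reversals (which change the sign of $\hat\n$), the law of any two pieces is bounded by a constant times a mixture of laws of two independent Brownian motions. Lemma~\ref{le:shell} is uniform in the starting points. After scaling, it thus bounds the product of any two pieces, and the square of each piece minus its share of the counterterm.

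The terms containing a quadrilateral, and the products of $\hat f$ with a chord, are bounded by Cauchy--Schwarz, \eqref{eq:chord} and \eqref{eq:onemode}. The product of $\hat f$ with the stochastic part of a piece is the It\^o integral of a deterministic field $U$ with $\|U\|_\infty\leq C\|f\|_2$ and $\|U\|_2\leq C\|f\|_2/N$. The proof of \eqref{eq:Gamma} applies to it. This proves the claim. The same decomposition and \eqref{eq:onemode} give $\|Y[\chi]\|_{(p)}\leq Cp^2$ when $|\chi|\leq\one_{|k|<1}$.

Summing over dyadic $N$ shows that $Y[\chi_\epsilon]$ converges in every $L^p$. The difference $X^\epsilon-Y[\chi_\epsilon]$ is deterministic and converges. Finally, $Y[\chi_\epsilon\one_{|k|<N}]\geq-C\log2N$, and Markov's inequality with $p=N^{1/4}$ gives $\P(|Y[\chi_\epsilon\one_{|k|\geq N}]|>1)\leq\exp(-N^{1/4})$ for large $N$. Hence $\P(X^\epsilon<-t)\leq\exp(-e^{ct})$ for large $t$, uniformly in $\epsilon\leq1$. The variables $e^{-\beta X^\epsilon}$ are therefore uniformly integrable. \qed

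\end{document}
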